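# On the number and the shape of proofs in Lambek grammars

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *Lambek grammar* accepts a sentence when the types of its words entail a goal type, and each normal proof of this entailment is a *reading* of the sentence. Pentus showed that the accepted sentences form a context-free language, and Tiede that the proof trees need not form a regular tree language. We determine whether the readings themselves are context-free, both in number and in shape. We first represent readings as noncrossing matchings. From this we obtain, for every Lambek grammar, a context-free grammar whose parse trees are in yield-preserving bijection with its readings, so that Pentus's theorem preserves ambiguity and probabilities. Finally, we show that the proof trees need not form a context-free tree language, and locate the threshold. Up to linear homomorphism, types of order two give exactly the tree-adjoining tree languages. From order three on, the classes obtained are incomparable with the context-free tree languages and form an infinite hierarchy.

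## 1. Introduction: how context-free is a Lambek grammar?

The Lambek calculus [13] describes how phrases combine by means of two implications. A phrase of type $A/B$ becomes an $A$ when followed by a $B$, and a phrase of type $B\backslash A$ becomes an $A$ when preceded by a $B$. A grammar assigns types to words, and parsing a sentence means proving a sequent. Different normal proofs give different readings. For instance,
$$s/s,\ \ s,\ \ s\backslash s\ \vdash\ s$$
has two, according to which of the outer words takes scope over the other.

The calculus also allows hypothetical reasoning: to show that a phrase has type $A/B$, one appends a hypothesis of type $B$ and derives $A$. A proof may therefore contain many leaves that are not words of the sentence, and unboundedly many hypotheses may be open at once. Pentus [16] nevertheless proved that Lambek grammars generate only context-free languages, as Chomsky had conjectured.

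That theorem concerns only the existence of a proof, and it leaves two questions about the proofs themselves.

The first concerns their *number*. The productions of Pentus's grammar are derivable sequents between short types, and one proof can usually be cut into such sequents in many ways. Is there always a context-free grammar with exactly one parse tree for each reading? Or could an inherently ambiguous language have an unambiguous Lambek grammar?

The second concerns their *shape*, also known as the strong generative capacity. Tiede [23, 24] found Lambek grammars whose normal proof trees do not form a regular tree language. The next class in the usual hierarchy is that of the context-free tree languages. Do the proof trees of a Lambek grammar always belong to it?

We answer the first question positively and the second negatively, in three steps.

- In Section 2 we present normal proofs by a single inference rule and identify them with certain noncrossing matchings.
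- In Section 3 we decompose these matchings by deleting their first link. This gives a bijection between readings and context-free parse trees (Theorem 3.2).
- In Section 4 we relate the shape of proofs to the *order* of the types. Order two corresponds exactly to tree-adjoining grammars (Theorem 4.2), while order three already leaves the context-free tree languages (Theorem 4.3). At order $2j$ the branches of the proof trees form a multiple context-free language of fan-out $j$, and at order $2j+1$ they need not (Theorems 4.7 and 4.8).

For orders three and above we obtain these bounds and separations, but not an equivalent grammar formalism.

## 2. Normal derivations, skeletons and linkings

*Types* are built from atoms $p,q,s,\dots$ using $/$ and $\backslash$. Each type has a *head atom* $h$, a list $\ell$ of *left arguments* and a list $r$ of *right arguments*. An atom is its own head and has no arguments, and
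$$
\begin{aligned}
h(A/B)&=h(A), & \ell(A/B)&=\ell(A), & r(A/B)&=B\,r(A),\\
h(B\backslash A)&=h(A), & \ell(B\backslash A)&=\ell(A)\,B, & r(B\backslash A)&=r(A).
\end{aligned}
$$
The *arity* of a type is its number of arguments. An atom has *order* $0$, and any other type has order one more than the largest order of its arguments.

Proving $\Gamma\vdash B$ by introduction rules amounts to proving $\ell(B)\,\Gamma\,r(B)\vdash h(B)$. The $\beta$-normal, $\eta$-long natural deductions (see [15]) therefore have the following compact description.

**Definition 2.1.** A *derivation* is a tree of instances of the rule
$$
\frac{\ell(B_1)\,\Gamma_1\,r(B_1)\vdash h(B_1)\qquad\cdots\qquad \ell(B_m)\,\Gamma_m\,r(B_m)\vdash h(B_m)}
{\Gamma_1\cdots\Gamma_k\ A\ \Gamma_{k+1}\cdots\Gamma_m\ \vdash\ h(A)}
$$
where $\ell(A)=B_1\cdots B_k$ and $r(A)=B_{k+1}\cdots B_m$. An instance records the occurrence $A$, called its *head*, and the division into the lists $\Gamma_i$. For $m=0$ the rule is the axiom $p\vdash p$. In Lambek's calculus $\mathbf L$ each $\Gamma_i$ must be nonempty, while $\mathbf L^*$ has no such restriction.

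All our results hold for both calculi.

**Definition 2.2.** A *Lambek grammar* $G$ consists of a goal atom $s$ and a finite set of *entries*, each having a letter and a type. Distinct entries may share both. The *order* of $G$ is the largest order of these types.

A *reading* of a word $a_1\cdots a_n$ consists of entries with these letters, of types $A_1,\dots,A_n$ say, and a derivation of $A_1\cdots A_n\vdash s$. We write $N_G(w)$ for the number of readings of $w$.

The *skeleton* of a reading is its tree of rule instances. Each instance is labelled by an entry if its head comes from the sentence, and by the type of its head otherwise. We write $T(G)$ for the set of skeletons.

Thus a skeleton is a proof tree that has forgotten where each hypothesis is discharged.

To decompose derivations, we lay out their atom occurrences in a row. With the arguments of $A$ numbered as in Definition 2.1, put
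$$
A^-=B_k^+\cdots B_1^+\ h(A)^-\ B_m^+\cdots B_{k+1}^+,
\qquad
A^+=r(A)^-\ h(A)^+\ \ell(A)^-,
$$
where $(\cdot)^-$ extends to lists by concatenation. The *port word* of $\Gamma\vdash p$ is $\Gamma^-p^+$. Its positions are called *ports*, and we picture them on a circle. The last one is the *root port*.

A *node* is an occurrence of a type $A$ that is unfolded as $A^-$, and the factor $A^-$ is its *block*. Its *own ports* are the negative port $h(A)^-$ and the $m$ *slots* $h(B_i)^+$. The slot $h(B_i)^+$ *binds* the nodes listed in $\ell(B_i)$ and $r(B_i)$. The members of $\Gamma$ are the *free* nodes. Every port except the root port is an own port of exactly one node.

Two disjoint sets of ports *interleave* if some four ports, in circular order, belong to them alternately.

**Definition 2.3.** A *linking* is a partition of the ports into pairs of the form $\{q^+,q^-\}$, called *links*, no two of which interleave. The node linked to the root port is the *root*, and the nodes linked to the slots of a node are its *children*. A node is *under* a slot $\sigma$ if it is the node linked to $\sigma$ or a descendant of that node.

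The linking is *valid* if:

1. every node other than the root is a descendant of the root;
2. every node bound by a slot is under that slot;
3. (for $\mathbf L$ only) every slot $\sigma$ has an *external* node, meaning a node under $\sigma$ that is bound neither by $\sigma$ nor by a slot of a node under $\sigma$.

For example, the sequent of Section 1 has port word $s^-s^+\,s^-\,s^+s^-\,s^+$. Two of its five linkings are valid, namely $\{16,25,34\}$ and $\{14,23,56\}$.

**Lemma 2.4.** *In a valid linking, let $P(\sigma)$ consist of a slot $\sigma$ and the own ports of all nodes under it. Then $P(\sigma)$ is a union of links and contains the block of every node under $\sigma$. It interleaves neither with a link outside it, nor with $P(\sigma')$ for another slot $\sigma'$ of the same node.*

*Proof.* The root has no parent and every other node has exactly one, so by condition 1 the nodes form a tree. The set $P(\sigma)$ is a union of links by the definition of children. The block of a node consists of its own ports and the blocks of the nodes bound by its slots. The claim about blocks thus follows by induction from condition 2.

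Draw the links as chords. Let $K(\sigma)$ be the union of the chords of $P(\sigma)$ and the arcs of the circle spanned by the blocks of the nodes under $\sigma$. This set is connected, because the arc of each node is joined by a chord to $\sigma$ or to the arc of its parent. The ports it contains are exactly those of $P(\sigma)$. It is therefore disjoint from every other chord and from $K(\sigma')$. Disjoint paths in a disc cannot have interleaving endpoints. ∎

**Proposition 2.5.** *The derivations of $\Gamma\vdash p$ are in bijection with the valid linkings of its port word. The tree of rule instances corresponds to the tree of nodes, each instance being sent to its head.*

*Proof.* We use induction on the number of ports.

Fix an instance of the rule with conclusion $\Gamma\vdash p$, allowing empty lists for the moment. Let $P_0$ consist of $h(A)^-$ and the root port, and let $P_i$ consist of the ports of $\Gamma_i^-$ and $B_i^+$. These sets partition the ports, and no two interleave. In circular order $P_i$ reads
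$$\Gamma_i^-\ r(B_i)^-\ h(B_i)^+\ \ell(B_i)^-,$$
which is a rotation of the port word of the $i$th premise. So tuples of linkings of the premises correspond to linkings of the conclusion in which every $P_i$ is a union of links. Call the latter *compatible* with the instance.

A compatible linking satisfies conditions 1 and 2 exactly when each premise does. Indeed, the nodes bound by the $i$th slot of $A$ are free in the $i$th premise, and condition 1 for that premise puts them under the slot. When these conditions hold, the external nodes of this slot are the members of $\Gamma_i$, and every other slot has the same external nodes as in its premise. Condition 3 therefore holds exactly when it holds in the premises and all the $\Gamma_i$ are nonempty.

It remains to show that a valid linking is compatible with exactly one instance. There is only one candidate: $A$ must be the root, and $\Gamma_i$ must list the free nodes under its $i$th slot $\sigma_i$. The root is free, since a bound node has a parent by condition 2.

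By Lemma 2.4, $P(\sigma_i)$ contains the ports of $\Gamma_i^-$ and of $B_i^+$. As $i$ varies, these exhaust the ports outside the root link, so the containment is an equality. Since $P(\sigma_i)$ does not interleave with the root link, $\Gamma_i$ lies to the left of $A$ for $i\le k$ and to its right for $i>k$.

Finally, let $i<i'$ be on the same side. Then $B_{i'}^+$ precedes $B_i^+$. If a member of $\Gamma_{i'}$ preceded a member of $\Gamma_i$, the sets $P(\sigma_i)$ and $P(\sigma_{i'})$ would interleave. Hence $\Gamma=\Gamma_1\cdots\Gamma_k\,A\,\Gamma_{k+1}\cdots\Gamma_m$, as required. ∎

### 2.1. Related work

Proposition 2.5 is a form of the known correspondence between Lambek proofs and planar proof nets, which goes back to Roorda [18]. Conditions 1 and 2 follow Lamarche's essential nets [12]. Fowler [5] and Pentus [17] assemble such nets over intervals of the port word to parse grammars of bounded order, and their algorithms already exploit the fact that the order limits what crosses the end of an interval. The use of monadic second-order logic on noncrossing matchings in Section 3 follows Lautemann, Schwentick and Thérien [14] and Alur and Madhusudan [1].

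The closest earlier result is due to Kanazawa and Salvati [10]. They extend Pentus's theorem so as to preserve the *set* of meanings of each sentence, without controlling how many parse trees carry each meaning. Together with [9], their construction also gives a general upper bound on proof trees in terms of hyperedge replacement. Tiede's non-regularity theorem [23, 24] is the earlier lower bound. For combinatory categorial grammar, Schiffer and Maletti [21] proved a correspondence with tree-adjoining grammars comparable to our Theorem 4.2.

## 3. A context-free grammar for the readings

### 3.1. Coding linkings by binary trees

Fix a grammar $G$. In the port word of a sentence, give the $i$th port in the block of an entry $e$ the *name* $(e,i)$, and give the root port the name $\#$. The set $\Pi$ of names is finite. A name determines the atom and sign of its port, as well as the relative position and role of every other port of the same entry.

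A *matched word* is a word over $\Pi$ with a noncrossing perfect matching of its positions. A nonempty matched word factors uniquely as
$$x\,U\,y\,V,$$
where $x$ is its first position, $y$ is the partner of $x$, and $U,V$ are matched words. Its *code* is the binary tree whose root is labelled by the names of $x$ and $y$, and whose subtrees are the codes of $U$ and $V$. The empty word is coded by a leaf.

This is a bijection between matched words and binary trees with inner labels in $\Pi^2$. By Proposition 2.5 every reading has a code, and the code determines the reading.

We use the theorem of Doner [4] and of Thatcher and Wright [25]: a set of finite ranked trees is definable in monadic second-order logic (MSO) if and only if it is accepted by a deterministic bottom-up finite tree automaton, and the translation is effective.

**Lemma 3.1.** *The codes of the readings of $G$ are the trees accepted by some deterministic bottom-up finite tree automaton.*

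*Proof.* Each inner vertex of a code stands for two ports, its opening port and its closing port. So quantifiers over ports and sets of ports translate into quantifiers over vertices and pairs of sets of vertices.

The order of the ports is definable. At each vertex, the opening port comes first, then the ports of the left subtree, then the closing port, and then the ports of the right subtree. We can thus express that the names spell a sequence of complete blocks of entries followed by $\#$, and that each link joins opposite occurrences of one atom.

Represent a node by its negative port. The relations "$\sigma$ is a slot of $v$" and "$\sigma$ binds $v$" are finite disjunctions of conditions on two names and a bounded distance. So the child relation is definable, and its transitive closure is definable in MSO. The three conditions of Definition 2.3 are first-order statements about these relations. ∎

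### 3.2. The yield-preserving bijection

We allow a context-free grammar to contain several distinguishable copies of a production, just as we allow repeated entries. Copies can always be separated by fresh nonterminals.

**Theorem 3.2.** *For every Lambek grammar $G$ one can construct a context-free grammar whose parse trees with yield $w$ are in bijection with the readings of $w$, for every word $w$.*

*Conversely, suppose a context-free grammar gives finitely many parse trees to each word and none to the empty word. Then some Lambek grammar has the same number of readings for each word.*

*Proof.* Take as nonterminals the states of the automaton of Lemma 3.1, together with a start symbol $S$. The productions are:

- $X\to\varepsilon$, where $X$ is the state of a leaf;
- $X\to x\,Y\,y\,Z$, whenever a vertex labelled $(x,y)$ whose subtrees have states $Y$ and $Z$ receives the state $X$;
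- $S\to X$, for each accepting state $X$.

A parse tree is a code with an accepting run. The automaton is deterministic, so parse trees correspond bijectively to readings.

Now replace each terminal $(e,1)$ by the letter of $e$ and erase all other names, keeping distinct productions distinct. The yield of a parse tree becomes the sentence of the corresponding reading.

For the converse, first remove useless nonterminals. Since each word has finitely many parse trees, no nonterminal derives itself in a positive number of steps, and each has finitely many trees with empty yield. Empty and unit productions can then be eliminated as usual, with one copy of each new production for each way in which it arises.

A grammar without such productions can be put in Greibach form without changing the number of parse trees of any word [20, Section IV.2]. All productions then have the form $X\to a\,Y_1\cdots Y_m$. Following [2], turn each into an entry with letter $a$ whose type has head $X$, no left arguments, and right arguments $Y_1\cdots Y_m$. For these types, the instances of the rule in Definition 2.1 are exactly the applications of the productions. ∎

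**Corollary 3.3.** *A language without the empty word has a Lambek grammar with at most one reading per sentence if and only if it is an unambiguous context-free language.*

For example, the language $\{a^ib^jc^k : i,j,k\ge1,\ i=j\text{ or }j=k\}$ is inherently ambiguous for Lambek grammars as well.

The bijection also respects weights on dependencies, in the spirit of the stochastic grammars of Bonfante and de Groote [3]. Give each entry and each pair of names a weight in a commutative semiring. Weigh a reading by the product over its entries and links, and a sentence by the sum over its readings.

**Corollary 3.4.** *These sentence weights are computed by a weighted context-free grammar. If the weights are nonnegative reals and the sentence weights sum to one, they are computed by a probabilistic context-free grammar.*

*Proof.* Each link is created by one production $X\to xYyZ$. Give this production the weight of the link, multiplied by the weight of $e$ for each of $x,y$ that has the form $(e,1)$. Give the other productions weight one.

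In the real case, remove productions of weight zero and then useless nonterminals. The total weight $z_X$ of the trees rooted at $X$ is now finite and positive, and $z_S=1$. Multiply the weight of each production $X\to\alpha$ by $z_X^{-1}$, and by $z_Y$ for each occurrence of a nonterminal $Y$ in $\alpha$. The new weights sum to one for each $X$, and every parse tree keeps its weight. ∎

## 4. Relating the order of a grammar to the shape of its proofs

The bijection of Theorem 3.2 rearranges a proof considerably. A single branch of the skeleton may visit the same subtree of the code several times, and we shall see that the order governs how often.

### 4.1. Tree languages and their branches

A *linear homomorphism* replaces each symbol of arity $m$ by a tree, its *pattern*, in which each of the variables $x_1,\dots,x_m$ occurs at most once.

**Definition 4.1.** Let $\mathcal T_d$ be the class of images under linear homomorphisms of the sets $T(G)$, where $G$ has order at most $d$.

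A *branch* of a tree is a path from the root to a leaf. We write it as a word $(f_0,i_0)\cdots(f_{n-1},i_{n-1})(f_n,0)$, recording each label and the child chosen. Let $\operatorname{Br}(T)$ be the set of branches of the trees in $T$. A tree whose symbols have arity at most one is identified with the word of its labels.

In a *multiple context-free grammar*, nonterminals derive tuples of words. A production forms a tuple by concatenating letters and components of other tuples, using each component at most once. Let $\mathrm{MCFL}_j$ be the class of languages generated with tuples of length at most $j$, the *fan-out*. Thus $\mathrm{MCFL}_1$ is the class of context-free languages.

In a *linear indexed tree grammar*, each nonterminal carries a stack, which is passed to just one child. Writing the top of the stack on the right, the rules have the forms
$$
\begin{gathered}
X[\,\cdots]\to Y[\,\cdots\gamma],\qquad X[\,\cdots\gamma]\to Y[\,\cdots],\qquad X[\,]\to c,\\
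X[\,\cdots]\to f\big(Y_1[\,],\dots,Y_i[\,\cdots],\dots,Y_m[\,]\big).
\end{gathered}
$$
We call the tree languages so generated *tree-adjoining*, since they agree up to relabelling with those of tree-adjoining grammars [11].

We need three published facts.

- **(F1)** If $T$ is a context-free tree language, in the usual sense of unrestricted derivations, then $\operatorname{Br}(T)$ is context-free (Rounds [19]).
- **(F2)** The class $\mathrm{MCFL}_j$ is closed under finite-state transductions, and it does not contain $\{a_1^na_2^n\cdots a_{2j+1}^n:n\ge1\}$ (Seki, Matsumura, Fujii and Kasami [22]).
- **(F3)** The tree-adjoining tree languages are exactly those generated by linear context-free tree grammars whose nonterminals have arity at most one (Fujiyoshi and Kasai [7], Fujiyoshi [6]).

By (F3), the tree-adjoining class is closed under linear homomorphisms: remove unproductive nonterminals from a nondeleting grammar, which exists by [6], and apply the homomorphism to the right-hand sides.

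### 4.2. Orders one and two

At order one there are no bound nodes, and the skeletons are generated by the regular tree grammar with a production $h(A)\to e(B_1,\dots,B_m)$ for each entry $e$ of type $A$. Conversely, each transition of a tree automaton can be read as such an entry. Regular tree languages are closed under linear homomorphisms [8], so $\mathcal T_1$ is the class of regular tree languages.

At order two, the open hypotheses behave as a stack.

**Theorem 4.2.** *The class $\mathcal T_2$ is exactly the class of tree-adjoining tree languages. In particular, $T(G)$ is a context-free tree language whenever $G$ has order at most two.*

*Proof.* Let $G$ have order at most two, so that all bound nodes are atoms. By induction from the conclusion, every sequent in a reading has the form $\alpha W\beta\vdash p$, where $W$ is a list of entries and $\alpha,\beta$ are lists of bound atoms. If $W$ is empty, the sequent must be the axiom $p\vdash p$.

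Let $T(\alpha,p,\beta)$ be the set of skeletons of derivations of $\alpha W\beta\vdash p$, as $W$ ranges over nonempty lists of entries. Thus $T(G)=T(\varepsilon,s,\varepsilon)$. The head of the last rule of such a derivation is an entry. Call its argument $B_i$ *full* if $\Gamma_i$ contains an entry. An argument that is not full has an axiom as its premise, so its subtree is a leaf and $\Gamma_i$ has length at most one.

The lists $\Gamma_i$ of the left arguments concatenate to $\alpha$ followed by some entries. There are two cases.

- No left argument is full. Then these lists concatenate to $\alpha$.
- The first full left argument is $B_i$. Then $\alpha=\Gamma_1\cdots\Gamma_{i-1}\alpha'$, and the $i$th subtree lies in $T(\ell(B_i)\alpha',h(B_i),r(B_i))$. Each later full left argument $B$ has its subtree in $T(\ell(B),h(B),r(B))$, and each later left argument that is not full has an empty list.

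The right arguments treat $\beta$ symmetrically. Conversely, any subtrees chosen in this way assemble into a derivation, because $W$ is unconstrained. In $\mathbf L$ we omit the choices with an empty list.

Let $b$ bound the arities of the arguments of entries. In every triple reached by this recursion, one of $\alpha,\beta$ has length at most $b$. Keep that list and $p$ in the nonterminal. Keep the other list on a stack above a bottom marker, with its outer end on top.

One step of the recursion pops boundedly many atoms. It then either pops the marker, or passes the remaining stack to one child after boundedly many pushes. All other children receive lists of bounded length. Such a step is a finite combination of linear indexed rules. Hence $T(G)$ is tree-adjoining, and so are its images under linear homomorphisms.

For the converse, take a linear indexed tree grammar. Use its nonterminals and stack symbols as two disjoint sets of atoms, with the start symbol as goal. Create one entry for each rule:

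| Rule | Type of the entry |
|---|---|
| $X[\cdots]\to Y[\cdots\gamma]$ | $X/(Y/\gamma)$ |
| $X[\cdots\gamma]\to Y[\cdots]$ | $(X/\gamma)/Y$ |
| $X[\,]\to c$ | $X$ |
| $X[\cdots]\to f(\dots,Y_i[\cdots],\dots)$ | head $X$, right arguments $Y_1\cdots Y_{i-1}Y_{i+1}\cdots Y_mY_i$ |

A derivable sequent whose goal is a nonterminal contains an entry, and one whose goal is a stack symbol is an axiom. Consider a derivation of $W\beta\vdash X$, where $\beta$ is a list of stack symbols. No type has left arguments, so the head is the first entry of $W$.

In the first row of the table, the premise appends $\gamma$ to $\beta$. In the second, the last premise must be $\gamma\vdash\gamma$, which removes $\gamma$ from the end of $\beta$. In the third, $\beta$ must be empty. In the fourth, the last premise contains an entry and therefore receives all of $\beta$.

As $W$ varies, these derivations thus correspond to the derivations from $X[\beta]$. The generated tree is recovered by a linear homomorphism. It sends the first two kinds of entry to $x_1$, the third to $c$, and the fourth to $f$ with its arguments put back in order. ∎

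### 4.3. Order three

At order three, a hypothesis can itself take arguments. Once the words have been used, the open hypotheses can be consumed from both ends.

**Theorem 4.3.** *There is a Lambek grammar of order three whose skeletons do not form a context-free tree language.*

*Proof.* Take atoms $s,t,u,p,q$, write $x=p/q$ and $y=p\backslash q$, and consider the entries
$$
a: s/(s/x),\qquad b: s/(t/p),\qquad c: t/(u/y),\qquad d: u/t,\qquad g: t/p.
$$
Every node has arity at most one. Matching the head atom of each node with the slot of its parent shows that a skeleton has the form
$$a^i\,b\,(cd)^k\,g\,(xy)^n\,p.$$
Each $a$ binds one $x$, each $c$ binds one $y$, and every node occurs exactly once in the skeleton. Hence $i=k=n$.

Every $n\ge0$ occurs. Starting from $a^nb(cd)^ng\vdash s$, use the entries as heads from left to right. Each $a$ appends $x$, the entry $b$ appends $p$, and each $c$ appends $y$. After $g$ we reach
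$$x^n\,p\,y^n\vdash p,$$
which is derived by taking heads alternately from the left and right ends. No list $\Gamma_i$ in this derivation is empty.

Thus $T(G)=\{a^nb(cd)^ng(xy)^np:n\ge0\}$. Erasing all labels except $a,c,x$ gives $\{a^nc^nx^n : n\ge 0\}$, so (F1) applies. ∎

**Remark 4.4.** The conclusion does not depend on our compact presentation of proofs. Expand these derivations into natural deductions labelled only by rule names, and follow the minor premise of each elimination. Writing $E,I,E'$ for $/$-elimination, $/$-introduction and $\backslash$-elimination, this branch reads
$$(EI)^{n+1}(EIE)^nE(EE')^n.$$
The letter counts of $(EI)^{i+1}(EIE)^kE(EE')^n$ determine $i,k,n$. A finite-state transducer therefore recovers $\{a^nc^nx^n : n\ge 0\}$ from the branches, and (F1) applies again.

The opposite inclusion fails at every order, because Lambek proofs cannot keep two separate branches the same length.

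**Proposition 4.5.** *The context-free tree language $F=\{f(a^n(c),b^n(c)):n\ge0\}$ belongs to no class $\mathcal T_d$.*

*Proof.* The language is generated by $S\to K(c,c)$ and $K(x_1,x_2)\to K(a(x_1),b(x_2))\mid f(x_1,x_2)$.

Suppose that $F=\varphi(T(G))$ with $\varphi$ linear. A node *survives* if, at each proper ancestor, the variable leading towards it occurs in that ancestor's pattern. Each surviving node contributes its pattern exactly once to the image.

In each code, mark the links whose negative port belongs to a surviving node. Survival is definable in MSO, so as in Lemma 3.1 the correctly marked codes are recognized by a deterministic automaton. Let the *weight* of a marked link be the number of $a$'s minus the number of $b$'s in the pattern of its node, and let other links have weight zero. Every accepted code has total weight zero.

Let $M$ bound the sizes of the patterns, and take a reading with image $f(a^n(c),b^n(c))$, where $n>M$. The surviving node whose pattern contains $f$ has two slots $\sigma,\sigma'$ that supply the rest of the two branches.

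By Lemma 2.4, the sets $P(\sigma)$ and $P(\sigma')$ do not interleave. So for one of them, the smallest interval $J$ of the port word containing it is disjoint from the other. By the same lemma, no link joins $J$ to its complement. The links in $J$ account for all but at most $M$ letters of one branch, and for at most $M$ letters of the other. Their total weight has absolute value at least $n-2M$.

An interval that is a union of links has the form $x_1U_1y_1\cdots x_kU_ky_k$. In the code it occupies $k$ vertices, each the right child of the preceding one, together with their left subtrees. This is a tree context with one hole.

The weights of these contexts are unbounded as $n$ grows. Hence two of them have different weights but the same pair of states at the hole and at the root. Substituting one for the other gives an accepted code of nonzero weight, a contradiction. ∎

### 4.4. Higher orders

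**Lemma 4.6.** *Let $G$ have order at most $2j$, and cut the port word of a sentence between two consecutive ports. At most $j$ nodes have own ports on both sides of the cut.*

*Proof.* Such a node has a slot, so its order is at least one. Its block contains both ports next to the cut. Blocks are nested or disjoint, so these nodes form a chain under inclusion of blocks. Passing from a node to a node inside its block lowers the order by at least two. A chain of $j+1$ such nodes would therefore require order at least $2j+1$. ∎

**Theorem 4.7.** *Let $j\ge1$. If $T\in\mathcal T_{2j}$, then $\operatorname{Br}(T)\in\mathrm{MCFL}_j$.*

*Proof.* First let $T=T(G)$, with $G$ of order at most $2j$.

*Chains.* In a matched word, call a negative port and a positive port *mates* if their names are $(e,i)$ and $(e,i')$, these name the negative port and a slot of one node of $e$, and the signed distance from the first port to the second is $i'-i$. A *chain* is a nonempty sequence of links in which the negative port of each link is a mate of the positive port of the next. In a reading, the branches of the skeleton are exactly the chains from $\#$ to a node of arity zero.

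*A branch visits a piece at most $j$ times.* Fix a reading and a branch. A *piece* is the interval of ports coded by a subtree of the code. Its *visits* are the maximal subchains of the branch that lie inside it. Suppose there are $\rho$ of them.

Whenever the branch enters or leaves the piece, it passes through a node with own ports inside and outside the piece. These nodes are distinct, and Lemma 4.6 allows at most $j$ at each end of the piece.

If the piece does not contain $\#$, the branch enters $\rho$ times and leaves at least $\rho-1$ times, so $2\rho-1\le2j$. If it contains $\#$, only its left end is a cut, so $2\rho-2\le j$. In both cases $\rho\le j$.

*The grammar.* Let $M$ bound the lengths of the blocks of entries. The *profile* of a matched word with a tuple of at most $j$ chains consists of:

- the state of its code in the automaton of Lemma 3.1;
- its length, truncated at $M$;
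- for the first positive port and the last negative port of each chain, the name of that port and its distances to both ends of the word, truncated at $M$.

There are finitely many profiles, and we take them as nonterminals. A profile derives one word for each chain, whose letters are the pairs of names of the links. A profile without chains is given a single empty component.

For every reading, branch and piece $xUyV$, each visit to the piece is a concatenation of visits to $U$, visits to $V$, and possibly the link $\{x,y\}$. Include the production that performs these concatenations on the corresponding profiles, and include a production for the empty piece. Only finitely many distinct productions arise. The start symbol rewrites to each profile with an accepting state and a single chain from $\#$ to a node of arity zero. By construction, every branch is generated.

Conversely, we show by induction that every tuple derived from a profile is spelled by chains in some matched word having that profile. Given such words $U,V$ for the right-hand side of a production, form $xUyV$ using the names in a piece that gave rise to the production.

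Since visits are maximal, each concatenation joins ports in different constituents of $xUyV$. Whether those ports are mates depends only on their names and their signed distance truncated at $M$, and the two profiles determine this information. So the concatenations are again chains. The profile of the result is likewise determined by the two profiles and the production, which completes the induction.

At the start symbol we obtain an accepted code with a chain from the root to a leaf, that is, a branch of a skeleton. Names determine labels and child numbers, so $\operatorname{Br}(T(G))$ is a homomorphic image of the generated language. It lies in $\mathrm{MCFL}_j$ by (F2).

*Homomorphic images.* The set $\operatorname{Br}(\varphi(T(G)))$ is a finite-state transduction of $\operatorname{Br}(T(G))$. On reading $(f,i)$, the transducer has two options. It may output the path to $x_i$ in the pattern of $f$, if there is one. Or it may output a path to a constant leaf of that pattern and read the rest of its input silently. The theorem follows by (F2). ∎

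**Theorem 4.8.** *For every $j\ge1$ there is a Lambek grammar $G_j$ of order $2j+1$, with one atom and three entries, such that $\operatorname{Br}(T(G_j))\notin\mathrm{MCFL}_j$.*

*Proof.* Put $X_0=s/s$, $Y_0=s\backslash s$ and $Z_0=s$. For $C\in\{X,Y,Z\}$ put
$$C_{i+1}=s/(s/C_i).$$
These types are pairwise distinct. Let $G_j$ have entries of types $X_j,Y_j,Z_j$, which we identify with their types. Its order is $2j+1$, and all its nodes have arity at most one.

The rule with head $C_{i+1}$ derives $C_{i+1}\,\Gamma\vdash s$ from $\Gamma\,C_i\vdash s$. Read upwards, it moves the first type to the end of the list and lowers its index. Starting from $X_j^nZ_jY_j^n\vdash s$ with $n\ge1$, make $j$ complete passes of this kind to reach $X_0^nZ_0Y_0^n\vdash s$. Then take heads alternately from the two ends. The resulting skeleton is
$$
w_n=(X_j^nZ_jY_j^n)\cdots(X_1^nZ_1Y_1^n)\,(X_0Y_0)^n\,Z_0 .
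$$

In any skeleton, each node $C_{i+1}$ binds exactly one node $C_i$. So all the $X_i$ occur equally often, and so do all the $Y_i$. Intersecting $T(G_j)$ with the regular language
$$(X_j^+Z_jY_j^+)\cdots(X_1^+Z_1Y_1^+)\,(X_0Y_0)^+\,Z_0,$$
where $+$ denotes nonempty iteration, therefore leaves exactly the words $w_n$. Erasing $Y_0$ and all the $Z_i$ leaves $2j+1$ blocks of distinct letters and equal length. The claim follows from (F2). ∎

We can now summarize the results of this section.

**Corollary 4.9.** *Up to linear homomorphism, the proof trees of Lambek grammars are classified by order as follows:*

- *$\mathcal T_1$ is the class of regular tree languages;*
- *$\mathcal T_2$ is the class of tree-adjoining tree languages;*
- *for every $d\ge3$, the class $\mathcal T_d$ is incomparable with the context-free tree languages;*
- *$\mathcal T_{2j}\subsetneq\mathcal T_{2j+1}$ for every $j\ge1$.*
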